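\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Local Regularity of the Inverse Born Approximation:\\
A Counterexample and a Short Proof of a Corrected Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local Sobolev regularity of the inverse Born approximation $f_B$ in two-dimensional backscattering is examined. The main theorem of a paper by Kutyniok, Mehrmann, and Petersen asserts, for integers $s\ge2$, that $f_B$ is of class $H^s$ near every point at which the real, compactly supported potential $f\in L^2$ is of class $H^{s+\varepsilon}$. This theorem cannot be proved at its stated strength, because it is false for every such $s$. We exhibit a bounded, piecewise smooth potential which vanishes near a point where neither $f_B$ nor its quadratic term is of class $H^2$. We then give a short, self-contained proof of a corrected theorem. The conclusion holds, even with $\varepsilon=0$, if $f\in H^\beta(\R^2)$ for some $\beta>(s-1)/2$, and it fails in general for each $\beta<(s-1)/2$.
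\end{abstract}

\noindent{\bf Keywords.} Backscattering, Born approximation, Cartoon-like functions, Local regularity, Schr\"odinger equation.

\noindent{\bf AMS subject classification.} 35P25, 35R30, 42B37, 81U40

\section{Introduction}

In a backscattering experiment, plane waves are sent towards an unknown potential $f$, and only the echo returning along the direction of incidence is recorded. If each wave were scattered just once, these data would be the Fourier transform of $f$. Their inverse Fourier transform is the \emph{inverse Born approximation} $f_B$, which differs from $f$ by multiple scattering terms $q_1,q_2,\dots$. Since $f_B$ is easy to compute, one would like to know which features of $f$ it displays faithfully.

\subsection{Global Regularity}

In two dimensions, it was shown in \cite{OPS} that $f_B$ contains the leading singularities of $f$. By \cite{Re,RV}, for compactly supported $f\in H^\beta(\R^2)$ the difference $f_B-f$ is smoother than $f$ by any amount less than $1/2$. In \cite{Me1} this gain was raised to any amount less than $\min\{\beta+1/2,1\}$, and radial examples were given which exclude a gain of more than one derivative. H\"older estimates and results for radial potentials can be found in \cite{BFRV,Me2}, and odd dimensions are treated in \cite{BM1,BM2}. These results concern the global regularity of $f_B-f$. They do not say how much better $f_B$ is at points where $f$ is smooth.

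\subsection{Local Regularity}

That question was raised in \cite{KMP}, in order to justify shearlet regularization of the linearized problem. Let $H^s(x_0)$ be the set of distributions which agree near $x_0$ with an element of $H^s(\R^2)$. The main result, \cite[Thm.~4.3]{KMP}, is the following assertion.
\begin{itemize}
\item[(A)] \emph{If $s\ge2$ is an integer, $\varepsilon>0$, and $f\in L^2(\R^2)\cap H^{s+\varepsilon}(x_0)$ is real with compact support, then all $q_j$ and $f_B$ belong to $H^s(x_0)$.}
\end{itemize}
\emph{Assertion} (A) \emph{is false}, see Theorem~\ref{thm:counter}. A wave which is reflected by two perpendicular edges returns to its source, and $f_B$ records this echo at the point where the prolongations of the edges meet. That point may lie outside the support of $f$. Artifacts of this kind are familiar as \emph{multiples} in seismic imaging, but we know of no earlier disproof of (A).

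What we prove in its place is Theorem~\ref{thm:main}. It yields the conclusion of (A), for real $s$ and with $\varepsilon=0$, under the additional hypothesis that $f\in H^\beta(\R^2)$ with $\beta>(s-1)/2$. The counterexamples show that this threshold cannot be lowered. The borderline case $\beta=(s-1)/2$ is not decided here.

\subsection{Methods}

The proof of the corrected theorem uses Plancherel's identity, elementary integral inequalities, and integration by parts. It needs neither the Radon transform, the principal value estimates, nor the nonsmooth pseudodifferential operators of \cite{KMP}, and it imports no estimate for the Born series.

Several of its ideas come from earlier work. The Fourier representation of the quadratic term is that of \cite{OPS}. A time cutoff in the propagator was used, for the wave group, in \cite{BM2}. The separation of terms with one high frequency factor from those with several follows the paraproduct method of \cite{Bo}, and our bilinear estimate is an elementary relative of the nonlinear Loomis--Whitney inequality \cite{BCW}. In the counterexample, the circles in \eqref{eq:circles} are the planar counterpart of the support of Melin's kernel for the quadratic term in odd dimensions, see \cite{BM1}. The passage from $q_1$ to $f_B$ by a Vandermonde determinant is taken from \cite{Me1}.

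\subsection{Outline of the Paper}

Section~\ref{sec:setting} introduces the Born series and replaces the resolvent by a smooth Fourier multiplier. The counterexample is given in Section~\ref{sec:counter}. Section~\ref{sec:positive} contains the corrected theorem and its consequence for cartoon-like scatterers.

\section{The Scattering Problem of the Schr\"odinger Equation}\label{sec:setting}

In this section we fix the notation and reduce the Born series to finitely many explicit multilinear expressions. We write $\cF g(\xi)=\widehat g(\xi)=\int e^{-i\ip{x}{\xi}}g(x)\,dx$. Constants implied by $\lesssim$ and $O(\cdot)$ never depend on the frequency parameters $\xi,k,\lambda,\mu$, and $O(k^{-\infty})$ means $O(k^{-N})$ for every $N$.

\subsection{The Inverse Problem}

Let $f\in L^2(\R^2)$ be real with compact support $K$. The outgoing resolvent $R_k=(-\Delta-k^2-i0)^{-1}$ is convolution with $G_k(x)=\frac i4H_0^{(1)}(k|x|)$. For $\xi\ne0$, we always put
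\[
k=|\xi|/2,\qquad e_\xi(y)=e^{-i\ip{\xi}{y}/2}.
\]
The solution of $\Delta u+(f+k^2)u=0$ with incident wave $e_\xi$ and outgoing scattered wave satisfies $u=e_\xi+R_k(fu)$. The inverse Born approximation and the terms of the \emph{Born series} are defined by
\begin{equation}\label{eq:born}
\widehat{f_B}(\xi)=\int e_\xi f u\,dy,\qquad
\widehat{q_j}(\xi)=\int e_\xi f\,(R_kf)^je_\xi\,dy,\quad j\ge0,
\end{equation}
where $R_kf$ stands for the operator $v\mapsto R_k(fv)$. Thus $q_0=f$. The $\widehat{q_j}$ grow at most like a power of $|\log k|$ at the origin. Bounded frequencies contribute only a smooth function, so, as in \cite{Me1}, we regard $f_B$ as defined modulo $C^\infty(\R^2)$.

These are the usual definitions. The displayed formulas of \cite{KMP} vary in their normalizations, but the expression for $q_1$ on which the proof there is based is ours up to the reflection $x\mapsto-x$. Our counterexample has $x_0=0$, so reflections, dilations, and constant factors do not affect it.

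\subsection{Truncation of the Resolvent}

Fix $d>\operatorname{diam}K$ and $\alpha\in C_c^\infty(\R)$ with $\alpha=1$ on $[0,d]$, and set
\[
\rho(\tau)=i\int_0^\infty\alpha(t)e^{-it\tau}\,dt .
\]
All derivatives of $\rho$ are bounded, and an integration by parts gives $|\rho(\tau)|\lesssim(1+|\tau|)^{-1}$. For $k\ge1$, let $W_\xi$ be the Fourier multiplier with symbol
\[
w_\xi(\sigma)=k^{-1}\rho\big(\ip{\sigma}{\sigma-\xi}/k\big).
\]
Then
\begin{equation}\label{eq:w}
w_\xi(\sigma)=w_\xi(\xi-\sigma),\qquad
|w_\xi(\sigma)|\lesssim\big(k+|\ip{\sigma}{\sigma-\xi}|\big)^{-1}.
\end{equation}
Since $\ip{\sigma}{\sigma-\xi}=|\sigma-\xi/2|^2-k^2$, polar coordinates around $\xi/2$ give
$\|w_\xi\|_2^2\lesssim\int_\R(k+|\tau|)^{-2}d\tau=2/k$. Hence
\begin{equation}\label{eq:W}
\|W_\xi\|_{L^2\to L^2}\lesssim k^{-1},\qquad
\|W_\xi\|_{L^2\to L^\infty}+\|W_\xi\|_{L^1\to L^2}\lesssim k^{-1/2}.
\end{equation}
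For $j\ge1$ and $f_0,\dots,f_j\in L^2(\R^2)$, we define
\begin{align}
T_j(f_0,\dots,f_j)(\xi)&=\cF\big[f_jW_\xi f_{j-1}\cdots f_1W_\xi f_0\big](\xi)\label{eq:T1}\\
&=(2\pi)^{-2j}\int\prod_{l=0}^j\widehat{f_l}(\eta_l)\prod_{l=1}^jw_\xi(\eta_0+\dots+\eta_{l-1})\,d\eta_0\cdots d\eta_{j-1},\label{eq:T2}
\end{align}
where each $W_\xi$ acts on everything to its right and $\eta_j=\xi-\eta_0-\dots-\eta_{j-1}$. The integral converges absolutely because $w_\xi\in L^2$. By \eqref{eq:w}, $T_j$ is unchanged when the order of its arguments is reversed.

\begin{lemma}\label{lem:reduction}
The following statements hold.
\begin{itemize}
\item[\rm(a)] For $j\ge1$, we have $\widehat{q_j}(\xi)=T_j(f,\dots,f)(\xi)+O(k^{-\infty})$ as $k\to\infty$.
\item[\rm(b)] If $s\ge0$ and $m>2s+2$ is an integer, then $f_B-\sum_{j<m}q_j\in H^s_{loc}(\R^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
A comparison of symbols shows that
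\[
\widetilde R_k:=e_\xi W_\xi e_\xi^{-1}=i\int_0^\infty\alpha(kt)e^{it(\Delta+k^2)}\,dt,
\qquad
R_k=\lim_{\varepsilon\downarrow0}\,i\int_0^\infty e^{-\varepsilon t}e^{it(\Delta+k^2)}\,dt.
\]
The kernel of $e^{it\Delta}$ is $(4\pi it)^{-1}e^{i|x|^2/(4t)}$. After rescaling $t$, the kernel of $R_k-\widetilde R_k$ is therefore
\[
\lim_{\varepsilon\downarrow0}\frac1{4\pi}\int_d^\infty e^{ik(t+|x|^2/(4t))}\,(1-\alpha(t))e^{-\varepsilon t}\,\frac{dt}t .
\]
For $|x|\le d\le t$, the derivative of $t+|x|^2/(4t)$ is at least $3/4$. Each integration by parts gains a factor $(kt)^{-1}$, uniformly in $\varepsilon$, so the kernel is $O(k^{-\infty})$ on $|x|\le d$. Consequently $R_kf$ and $\widetilde R_kf$ differ by $O(k^{-\infty})$ as operators on $L^\infty(K)$, and by \eqref{eq:W} both have norm $O(k^{-1/2})$. Replacing $R_k$ by $\widetilde R_k$ in \eqref{eq:born} gives (a).

For large $k$, the same norm bound shows that $u=\sum_j(R_kf)^je_\xi$ in $L^\infty(K)$. Hence $\widehat{f_B}-\sum_{j<m}\widehat{q_j}=O(k^{-m/2})$, which gives (b).
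\end{proof}

\section{Failure of Local Regularity}\label{sec:counter}

We now disprove (A). The potentials are supported in a quadrant and have one edge on each coordinate axis. Fix $\varphi\in C_c^\infty(\R^2\setminus\{0\})$ with $\varphi\ge0$ and $\varphi(y)=1$ for $1\le|y|\le3$.

\begin{theorem}\label{thm:counter}
Let $s>1$ be real, let $a=s/2-1$, and set
\[
f(y)=\varphi(y)\,(y_1y_2)^a\quad\text{if }y_1,y_2>0,\qquad f(y)=0\quad\text{otherwise}.
\]
Then $f$ vanishes near $0$ and belongs to $H^\beta(\R^2)$ for all $\beta<(s-1)/2$. However, $q_1\notin H^s(0)$, and $(\kappa f)_B\notin H^s(0)$ for all but finitely many $\kappa\in\R$.
\end{theorem}

\begin{proof}
Locally, $f$ is a smooth multiple of $(y_1)_+^a$ or of $(y_2)_+^a$. A smooth cutoff of $t_+^a$ has Fourier transform $O(|\tau|^{-1-a})$, so $f\in H^\beta(\R^2)$ for $\beta<a+1/2=(s-1)/2$. In particular, $f\in L^2(\R^2)$.

\emph{The imaginary part of $q_1$}: Let $v=\operatorname{Im}q_1$. Since $f$ is real and $\operatorname{Im}G_k(x)=\frac14J_0(k|x|)$, formula \eqref{eq:born} yields
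\[
\widehat v(\xi)=\frac{\widehat{q_1}(\xi)-\overline{\widehat{q_1}(-\xi)}}{2i}
=\frac14\iint e^{-i\ip{\xi}{y+z}/2}J_0\Big(\frac{|\xi||y-z|}2\Big)f(y)f(z)\,dy\,dz .
\]
The factor in front of $f(y)f(z)$ is the Fourier transform of the uniform probability measure $\nu_{y,z}$ on the circle with diameter $[y,z]$. Thus $v$ is the nonnegative measure
\begin{equation}\label{eq:circles}
v=\frac14\iint f(y)f(z)\,\nu_{y,z}\,dy\,dz,\qquad
\operatorname{supp}\nu_{y,z}=\{x:\ip{y-x}{z-x}=0\}.
\end{equation}
If $y,z\in[0,\infty)^2$ and $x\in(-\infty,0)^2$, then $\ip{y-x}{z-x}>0$. Hence $v=0$ on $(-\infty,0)^2$.

\emph{A lower bound}: Let $0<t<1/2$ and $P_t=(-t,2t)^2$. For $y\in(0,t)\times(1,2)$ and $z\in(1,2)\times(0,t)$, the circle in \eqref{eq:circles} passes through $(y_1,z_2)\in(0,t)^2$, and its radius lies between $1/4$ and $2$. The arc of length $2t$ centered at this point is contained in $P_t$, so $\nu_{y,z}(P_t)\ge t/(2\pi)$. The integral of $f$ over either rectangle is a positive constant times $t^{a+1}$. Therefore, with some $c>0$ independent of $t$,
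\begin{equation}\label{eq:lower}
v(P_t)\ge c\,t^{2a+3}=c\,t^{s+1}.
\end{equation}

\emph{An upper bound}: Suppose that $v$ agrees near $0$ with some $V\in H^s(\R^2)$. Choose an integer $n>s$ and put $h=(2t,2t)$. For $l\ge1$, the square $P_t-lh$ lies in $(-\infty,0)^2$. So for small $t$, we have $V=\sum_{l=0}^n(-1)^l\binom nlV(\cdot-lh)$ on $P_t$, and Plancherel's identity gives
\[
t^{-2s}\|V\|_{L^2(P_t)}^2\le C\int t^{-2s}\min\{1,t|\xi|\}^{2n}\,|\widehat V(\xi)|^2\,d\xi .
\]
The integrand is at most $|\xi|^{2s}|\widehat V(\xi)|^2$ and tends to $0$ pointwise as $t\to0$. By dominated convergence, $v(P_t)\le3t\|V\|_{L^2(P_t)}=o(t^{s+1})$. This contradicts \eqref{eq:lower}, so $q_1\notin H^s(0)$.

\emph{The full Born approximation}: Fix an integer $m>2s+2$. If $(\kappa f)_B\in H^s(0)$, then Lemma~\ref{lem:reduction}(b), applied to $\kappa f$, shows that $\sum_{j<m}\kappa^{j+1}q_j\in H^s(0)$. If this held for $m$ distinct nonzero values of $\kappa$, inverting a Vandermonde matrix would give $q_1\in H^s(0)$, which we have just excluded.
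\end{proof}

For $s=2$ the potential is bounded and piecewise smooth. A suitable multiple of it satisfies the hypotheses of (A) at $x_0=0$ for all $s\ge2$ simultaneously, and violates both conclusions.

\begin{remark}
The example locates an error in the proof in \cite{KMP}. That proof takes a cutoff $\phi$ near $x_0$ and calls $\mathcal I_{2,2}$ the part of $q_1$ in which both factors are $(1-\phi)f$. To treat this part, it infers that a pseudodifferential operator applied to $(1-\phi)f$ vanishes near $x_0$ because $(1-\phi)f$ does. Such operators are not local. In our example one can take $\phi f=0$, so that $\mathcal I_{2,2}$ is all of $q_1$.
\end{remark}

\section{Local Regularity under a Global Hypothesis}\label{sec:positive}

The singularity found above is produced by two rough factors together. In this section we show that this is the only obstruction. Terms with two high frequency factors are controlled by the global regularity of $f$, and terms with only one are controlled by its regularity near $x_0$.

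\subsection{Multilinear Estimates}

Let $A_\lambda=\{\lambda/2\le|\xi|\le2\lambda\}$, and choose a smooth $\psi$ supported in $A_1$ with $\sum_{n\in\mathbb Z}\psi(2^{-n}\xi)=1$ for $\xi\ne0$. Fix $j\ge1$ and $0<\delta<1/2$. For $\lambda\ge4$, put
\[
\mu=\lambda^{1-\delta},\qquad
Q_\lambda(f_0,\dots,f_j)=\cF^{-1}\big[\psi(\cdot/\lambda)\,T_j(f_0,\dots,f_j)\big].
\]
We call $g\in L^2(\R^2)$ \emph{low} if $\widehat g(\eta)=0$ for $|\eta|>\mu$, and \emph{high} if $\widehat g(\eta)=0$ for $|\eta|\le\mu$.

\begin{lemma}\label{lem:size}
Let $f_0,\dots,f_j\in L^2(\R^2)$.
\begin{itemize}
\item[\rm(a)] If at least one $f_l$ is high, then $\|Q_\lambda(f_0,\dots,f_j)\|_2\lesssim\mu^{-1/2}\prod_l\|f_l\|_2$.
\item[\rm(b)] If at least two $f_l$ are high, then $\|Q_\lambda(f_0,\dots,f_j)\|_2\lesssim\mu^{2\delta-1}\prod_l\|f_l\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that all $\|f_l\|_2=1$, and it suffices to estimate $T_j=T_j(f_0,\dots,f_j)$ in $L^2(A_\lambda)$.

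\emph{Part} (a) \emph{for $j\ge2$ and part} (b) \emph{for $j\ge3$}: In \eqref{eq:T1}, use the $L^2\to L^\infty$ bound of \eqref{eq:W} for the $j-1$ inner operators and the $L^2\to L^2$ bound for the outer one. This gives $|T_j|\lesssim\lambda^{-(j+1)/2}$ on $A_\lambda$. Hence $\|T_j\|_{L^2(A_\lambda)}\lesssim\lambda^{-(j-1)/2}$, which is enough.

\emph{Part} (a) \emph{for $j=1$ and part} (b) \emph{for $j=2$}: In both cases $f_0$ or $f_j$ is high, and by symmetry we may assume that $f_0$ is. Integrating \eqref{eq:w} first in the direction of $\sigma$, we find
\[
\int_{A_\lambda}|w_\xi(\sigma)|^2\,d\xi\lesssim\lambda\int_\R\frac{d\tau}{(\lambda+|\sigma||\tau|)^2}=\frac2{|\sigma|}.
\]
So Plancherel's identity gives $\int_{A_\lambda}\|W_\xi f_0\|_2^2\,d\xi\lesssim\mu^{-1}$. Both claims follow, since
\[
|T_1(\xi)|\le\|W_\xi f_0\|_2,\qquad
|T_2(\xi)|\le\|W_\xi\|_{L^1\to L^2}\|f_1W_\xi f_0\|_1\lesssim\lambda^{-1/2}\|W_\xi f_0\|_2 .
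\]

\emph{Part} (b) \emph{for $j=1$}: Let $E\ge0$ be supported in $A_\lambda$ with $\|E\|_2=1$. By \eqref{eq:T2}, \eqref{eq:w}, and the inequality $k+x\ge x^{1-\delta}$ for $x\ge0$,
\[
\int|T_1|E\,d\xi\lesssim\iint\frac{|\widehat{f_0}(\eta_0)|\,|\widehat{f_1}(\eta_1)|\,E(\eta_0+\eta_1)}{|\ip{\eta_0}{\eta_1}|^{1-\delta}}\,d\eta_0\,d\eta_1 .
\]
Write $\eta_l=b_l\omega_{\theta_l}$ with $\omega_\theta=(\cos\theta,\sin\theta)$, and set
$F_l(\theta)^2=\int_0^\infty b^{2\delta}|\widehat{f_l}(b\omega_\theta)|^2\,db$.
For fixed angles, the linear map $(b_0,b_1)\mapsto\eta_0+\eta_1$ has Jacobian $|\sin(\theta_0-\theta_1)|$. The Cauchy--Schwarz inequality in $(b_0,b_1)$ therefore bounds the last integral by
\[
\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{F_0(\theta_0)F_1(\theta_1)\,d\theta_0\,d\theta_1}{|\cos(\theta_0-\theta_1)|^{1-\delta}\,|\sin(\theta_0-\theta_1)|^{1/2}}
\lesssim\|F_0\|_2\|F_1\|_2 .
\]
Here we used Young's inequality, the convolution kernel being integrable on the circle. Since both $f_l$ are high,
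$\|F_l\|_2^2=\int|\eta|^{2\delta-1}|\widehat{f_l}(\eta)|^2d\eta\lesssim\mu^{2\delta-1}$. The claim follows by duality.
\end{proof}

For a disc $B$, let $2B$ denote the concentric disc of twice the radius.

\begin{lemma}\label{lem:local}
Suppose that $f_p\in L^1\cap L^2$ vanishes on $2B$ and that $f_l$ is low for all $l\ne p$. Then, for every multi-index $\gamma$ and every $N$,
\[
\sup_B|\partial^\gamma Q_\lambda(f_0,\dots,f_j)|\lesssim\lambda^{-N}\|f_p\|_1\prod_{l\ne p}\|f_l\|_2 .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:T2}, take the $\eta_l$ with $l\ne p$ as integration variables, and let $\eta$ be their sum, so that $\eta_p=\xi-\eta$. By the symmetry in \eqref{eq:w}, each of the $j$ multipliers can be written as $w_\xi(\sigma)$, where $\sigma$ is a sum of some of these variables. Thus $\sigma$ is independent of $\xi$, and $|\sigma|\le j\mu$.

The argument of $\rho$ in $w_\xi(\sigma)$ is $2(|\sigma|^2-\ip{\sigma}{\xi})/|\xi|$. On $A_\lambda$, its $\xi$-derivatives of order $n\ge1$ are $O(\mu\lambda^{-n})$, hence $O(\lambda^{-\delta n})$. So the product $M(\xi)$ of $\psi(\xi/\lambda)$ and the $j$ multipliers has derivatives of order $n$ bounded by $O(\lambda^{-\delta n})$, uniformly in the $\eta_l$. Now
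\[
\int e^{i\ip{x}{\xi}}M(\xi)\widehat{f_p}(\xi-\eta)\,d\xi
=\int e^{i\ip{y}{\eta}}f_p(y)\Big(\int e^{i\ip{x-y}{\xi}}M(\xi)\,d\xi\Big)dy .
\]
For $x\in B$ and $y\notin2B$, repeated integration by parts shows that the inner integral and all of its $x$-derivatives are $O(\lambda^{-\infty})$. Integration over the $\eta_l$ costs only the factor $\prod_{l\ne p}\|\widehat{f_l}\|_1\lesssim\mu^j\prod_{l\ne p}\|f_l\|_2$.
\end{proof}

\subsection{The Corrected Theorem}

The two lemmas combine to give the following replacement for (A).

\begin{theorem}\label{thm:main}
Let $\beta,r\ge0$, and let $f\in H^\beta(\R^2)\cap H^r(x_0)$ be real with compact support. Then $f_B-f$ and all $q_j$, $j\ge1$, belong to $H^s(x_0)$ whenever
\[
s<\min\{r+\tfrac12,\ 2\beta+1\}.
\]
In particular, if $f\in H^\beta(\R^2)\cap H^s(x_0)$ with $s\ge1$ and $\beta>(s-1)/2$, then $f_B$ and all $q_j$ belong to $H^s(x_0)$.
\end{theorem}

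\begin{proof}
We may assume $s\ge0$. By Lemma~\ref{lem:reduction}(b), it suffices to treat a single $q_j$ with $j\ge1$. Choose $0<\delta<1/2$ so small that
\[
s<s':=(1-\delta)\min\{r+\tfrac12,\ 2\beta+1-2\delta\}.
\]
Choose a disc $B$ centered at $x_0$ and $\phi\in C_c^\infty(\R^2)$ such that $\phi=1$ on $2B$ and $\phi f\in H^r(\R^2)$. By Lemma~\ref{lem:reduction}(a), $q_j$ differs by a smooth function from the sum of the $Q_\lambda(f,\dots,f)$ over all large dyadic $\lambda$. For such $\lambda$ we have $(j+1)\mu<\lambda/2$, so $Q_\lambda$ vanishes if all of its arguments are low.

Let $\Pi$ be the Fourier projection onto $|\eta|\le\mu$. Insert $f=\Pi f+h$ with $h=(I-\Pi)f$ into each argument of $Q_\lambda$ and expand. The term without $h$ is zero.

\emph{Terms with at least two factors $h$}: Since $\|h\|_2\lesssim\mu^{-\beta}$, Lemma~\ref{lem:size}(b) bounds their $L^2$-norms by $O(\mu^{2\delta-1-2\beta})=O(\lambda^{-s'})$.

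\emph{Terms with exactly one factor $h$}: We split this factor as
\[
h=(I-\Pi)(\phi f)+(1-\phi)f-\Pi\big((1-\phi)f\big).
\]
The first summand is high and has $L^2$-norm $O(\mu^{-r})$. By Lemma~\ref{lem:size}(a), its contribution has $L^2$-norm $O(\mu^{-1/2-r})=O(\lambda^{-s'})$. By Lemma~\ref{lem:local}, the contribution of the second summand is $O(\lambda^{-\infty})$ on $B$, together with all derivatives. The third summand is low and contributes nothing.

All terms have their spectrum in $A_\lambda$, so an $L^2$ bound $O(\lambda^{-s'})$ implies an $H^s$ bound $O(\lambda^{s-s'})$. Altogether,
\[
\|Q_\lambda(f,\dots,f)\|_{H^s(B)}\lesssim\lambda^{s-s'}.
\]
Summation over dyadic $\lambda$ gives $q_j\in H^s(x_0)$. The last statement of the theorem is the case $r=s$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:counter}, the bound $2\beta+1$ cannot be increased for any $\beta\ge0$, even if $f$ vanishes near $x_0$. Under the original hypotheses of (A), where $\beta=0$, the conclusion thus holds for every Sobolev exponent below $1$ and fails in general for every exponent above $1$. We do not claim that the other bound, $r+1/2$, is optimal. For $r=\beta$ it gives the half derivative of \cite{Re,RV} in local form.
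\end{remark}

\subsection{Cartoon-Like Scatterers}

Assertion (A) was used in \cite[Cor.~4.4]{KMP} to conclude that the inverse Born approximation of a cartoon-like function, with pieces of class $H^{3+\varepsilon}$, is of class $H^3$ away from the jump curve. That conclusion is also false, and we can determine the correct range of exponents exactly.

\begin{corollary}
Let $f=f_0+f_1\chi_D$, where $f_0,f_1\in C^2(\R^2)$ are real with compact support and $D$ is a compact domain with piecewise $C^2$ boundary. Then $f_B\in H^s(x_0)$ for all $x_0\notin\partial D$ and all $s<2$. This fails for $s=2$, even for smooth $f_0$ and $f_1$.
\end{corollary}

\begin{proof}
Since $\|\chi_D(\cdot+h)-\chi_D\|_2^2\le C|h|$ for $h\in\R^2$, we have $f\in H^\beta(\R^2)$ for every $\beta<1/2$. Also $f\in H^2(x_0)$ for $x_0\notin\partial D$, so the first claim follows from Theorem~\ref{thm:main}.

For $s=2$, the potential $\kappa f$ of Theorem~\ref{thm:counter} equals $\kappa\varphi\chi_D$ almost everywhere, where $D=[0,L]^2\setminus[0,1/L)^2$ and $L$ is large. The origin does not belong to $D$, and $(\kappa f)_B\notin H^2(0)$ for all but finitely many $\kappa$.
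\end{proof}

\end{document}
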